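\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,theorem}

\theoremstyle{change}
{\theorembodyfont{\slshape}
\newtheorem{theorem}{Theorem.}[section]
\newtheorem{proposition}[theorem]{Proposition.}
\newtheorem{lemma}[theorem]{Lemma.}
\newtheorem{corollary}[theorem]{Corollary.}}
{\theorembodyfont{\rmfamily}
\newtheorem{example}[theorem]{Example.}}

\def\proof{\noindent{\bf Proof.}\enspace}
\def\endproof{\quad $\square$\bigskip}
\def\RR{\mathbb{R}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\m{\mathfrak{m}}
\def\ol{\overline}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Sharper Lower Bounds and the Case of Equality for the Generalized $h$-Vectors of Centrally Symmetric Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
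\maketitle

\begin{abstract}
\noindent A'Campo-Neuen showed that the generalized $h$-vector of a centrally symmetric $n$-polytope satisfies $h_j-h_{j-1}\geq\binom nj-\binom n{j-1}$ for $j\leq n/2$. We strengthen this bound by two correction terms, one coming from an inscribed cross-polytope and one from a face that is not a simplex. The first of the new bounds is tight in all degrees simultaneously. We then characterize the polytopes that attain the original bound in two consecutive degrees, and show that they attain it in all higher degrees. The polytopes need be neither rational nor simplicial.
\end{abstract}

\section*{Introduction}

Let $P=-P$ be a polytope of dimension $n$ with generalized $h$-vector $(h_0,\dots,h_n)$. For $1\leq j\leq n/2$ define the {\it excess\/} $e_j$ by
$$h_j-h_{j-1}=\binom nj-\binom n{j-1}+2e_j\,.$$
R.~Stanley proved that $e_j$ is a nonnegative integer if $P$ is simplicial (see \cite{St1}). A.~A'Campo-Neuen extended this first to rational and then to arbitrary polytopes (see \cite{AC1,AC2}).

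Later work on the case of equality concerns simplicial objects. Klee, Nevo, Novik and Zheng showed that the simplicial polytopes with $e_2=0$ arise from the cross-polytope by symmetric stacking (see \cite{KNNZ}), and Shi and Wang extended this to normal pseudomanifolds (see \cite{SW}). Novik and Zheng proved for simplicial polytopes that $e_r=0$ implies $e_j=0$ for all $j\geq r$ (see \cite{NZ1}). For partial results on non-simplicial polytopes without symmetry, see \cite{ABN}.

In this article we treat arbitrary centrally symmetric polytopes. An {\it inscribed cross-polytope\/} is a polytope $C=\conv(\pm w_1,\dots,\pm w_n)$, where the $w_i$ are linearly independent vertices of $P$. A face of $C$ has {\it type\/} $S\subset\{1,\dots,n\}$ if its vertices are $w_i$ or $-w_i$, one for each $i\in S$. Let $p_k$ count the $k$-sets $S$ such that some face of type $S$ meets the interior of $P$. Let $q_k$ count those such that some face of type $S$ is not a face of $P$. Writing $g_Q$ for the $g$-polynomial of a polytope $Q$, we prove the following (see Theorems \ref{crossbound} and \ref{facebound}):

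\medskip\noindent{\sc Theorem A.\enspace}{\sl For every inscribed cross-polytope and $1\leq j\leq n/2$,
$$h_j-h_{j-1}\geq\binom nj-\binom n{j-1}+2\,(p_{n+1-j}-q_j)\,.$$
Moreover, $\sum_j e_jx^j\geq(g_F-1)\,g_{P/F}$ holds coefficientwise for every nonempty proper face $F$ of $P$.}\medskip

For instance, suppose that the $(j-1)$-skeleton of $C$ consists of faces of $P$ and that some $(m-1)$-face of $C$ meets the interior of $P$. Then the bound of \cite{AC2} improves by $2\binom{n-m}{j-1}$, and this is best possible. Our main result says that Theorem~A accounts for the case of equality (see Theorem \ref{main}):

\medskip\noindent{\sc Theorem B.\enspace}{\sl For $1\leq r\leq n/2-1$ the following are equivalent:
\begin{enumerate}
\item[(a)] $e_r=e_{r+1}=0$.
\item[(b)] $e_j=0$ for $r\leq j\leq n/2$.
\item[(c)] There is an inscribed cross-polytope $C$ whose $(n-r)$-skeleton lies in the boundary of $P$, and $\deg(g_F\,g_{P/F})<r$ for every nonempty proper face $F$ of $P$ that is not a face of $C$.
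\end{enumerate}
In this case $C$ is unique.}\medskip

\noindent{\sc Corollary.\enspace}{\sl Unless $P$ satisfies {\rm(c)} for some $r\leq n/2-1$, the bound of {\rm\cite{AC2}} is strict for all $1\leq j\leq n/2-1$ with at most one exception.}\medskip

The range of $r$ cannot be enlarged. For every $n\geq5$, a cube or a hypersimplex satisfies (b) but not (c) for $r=\lfloor n/2\rfloor$. We do not know whether the single equation $e_r=0$ with $r\leq n/2-1$ always implies (b) and (c). We prove that it does if all faces of dimension at most $2r-1$ are simple polytopes (see Corollary \ref{single}).

The proofs use combinatorial intersection cohomology, as in \cite{AC2}. From \cite{KNNZ,NZ1} we take the observation that a symmetric class living near a vertex also lives near the opposite vertex. Since there is no ring structure in general, we replace multiplication by morphisms between pure sheaves.

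\section{Preliminaries}

For a $d$-polytope $Q$ one defines recursively
$$h_Q=\sum_{F\neq Q}(x-1)^{d-1-\dim F}g_F\,,\qquad g_Q=\sum_{j\leq d/2}g_j(Q)\,x^j\,.$$
Here $F$ runs through the faces of $Q$, $g_\emptyset=1$, and $g_j(Q)=h_j-h_{j-1}$ is formed from the coefficients of $h_Q$. The numbers $g_j(Q)$ are nonnegative, and
\begin{equation}\label{kalai}
g_Q\geq g_F\,g_{Q/F}\,,\qquad g_j(Q)=0\ \Rightarrow\ g_{j+1}(Q)=0
\end{equation}
(see \cite{BM} and \cite[Theorems 1.2 and 1.4]{Br}). In particular, $g_Q=1$ only for simplices.

Let $P\subset V=\RR^n$, and let $\Delta$ be the fan of cones over its proper faces. We identify vertices and edges with the cones over them and write $|\sigma|$ for the dimension of a cone. For $\sigma\preceq\tau$, the polynomials $g_\tau$, $g_{\tau/\sigma}$ and $g_{P/\sigma}$ are those of the corresponding face and quotients. Let $\ell$ be the norm with unit ball $P$. It is a strictly convex conewise linear function. We put $\varphi=-\mathrm{id}_V$ and $N_j=\binom nj-\binom n{j-1}$. No cone of $\Delta$ contains two opposite vertices.

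\section{Combinatorial Intersection Cohomology}

We grade $A=S(V^*)$ so that linear forms have degree one. A bar denotes reduction modulo its homogeneous maximal ideal $\m$, and $A_\sigma$ is the ring of polynomial functions on $\sigma$. The open sets of $\Delta$ are its subfans. A sheaf of graded modules over the conewise polynomial functions is {\it pure\/} if it is flabby and its stalks are finitely generated and free. Let $\E^\sigma$ be the indecomposable pure sheaf with stalk $A_\sigma$ at $\sigma$ and zero stalks at the cones not containing $\sigma$. We write $E^\sigma_\tau$ for its stalks, $E^\sigma$ for its global sections, and $H^\sigma=\ol{E^\sigma}$. The superscript $\sigma=0$ is omitted, so $\E$ is the minimal extension sheaf.

The following is proved in \cite{BBFK1,BBFK2,BL1,BL2,Ka}.

\begin{theorem}\label{known}
{\rm(Barthel, Brasselet, Fieseler, Kaup; Bressler, Lunts; Karu)}
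\begin{enumerate}
\item[(i)] Every pure sheaf is a direct sum of shifted sheaves $\E^\sigma$. The sheaf $\E^\sigma$ is the inverse image of the minimal extension sheaf of the fan $\Delta/\sigma$. Its stalk at a simplicial cone $\tau\succeq\sigma$ is $A_\tau$.
\item[(ii)] For $\tau\succeq\sigma$, the module $E^\sigma_\tau$ has $g_i(\tau/\sigma)$ generators of degree $i$. The kernel of its restriction to $\partial\tau$ is free, with $g_i(\tau/\sigma)$ generators of degree $|\tau|-|\sigma|-i$.
\item[(iii)] The $A$-module $E^\sigma$ is free and carries a perfect symmetric pairing $\la\ ,\ \ra$ of degree $|\sigma|-n$ with values in $A$. These pairings come from a duality on pure sheaves. Thus every morphism $f\colon\E^\sigma\to\E^\tau$ has an adjoint $f^*\colon\E^\tau\to\E^\sigma$, and $\ell^*=\ell$.
\item[(iv)] The space $H^\sigma$ has Poincar\'e polynomial $h_{P/\sigma}$, and $\ell$ satisfies the Hard Lefschetz theorem on it. On primitive classes of degree $j$, the form $(-1)^j\la a,\ell^{n-|\sigma|-2j}b\ra$ is positive definite.
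\end{enumerate}
\end{theorem}

The {\it weight\/} of a class of degree $j$ in $H^\sigma$ is $2j-n+|\sigma|$. Let $\Pi^\sigma_m$ be the space of primitive classes of weight $-m$. Then $T^\sigma_m=\ell^m\Pi^\sigma_m$ is the kernel of $\ell$ in weight $m$. The classes in $\RR[\ell]\,\Pi^\sigma_m$ are said to have {\it width\/} $m$. Classes of different widths are orthogonal.

The symmetry $\varphi$ acts on $\E$ and interchanges $\E^\sigma$ and $\E^{-\sigma}$. We call its eigenvectors even and odd. By \cite[Proposition 4.1]{AC2}, the odd part of $\Pi_{n-2j}$ has dimension $e_j$, and the even part has dimension $N_j+e_j$.

A morphism $\E^\sigma\to\E^\tau$ of degree $d$ raises weights by $q=2d+|\tau|-|\sigma|$. We call $q$ its {\it length}. The morphism and its adjoint both commute with $\ell$. Hence the image of a class of width $m$ has components only in the widths from $m-q$ to $m+q$. The component of width $m+q$ vanishes for all such classes if and only if the morphism kills $T^\sigma_m$.

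\begin{lemma}\label{factor}
Every homogeneous morphism $f\colon\E^\sigma\to\E^\tau$ is an $A$-linear combination of compositions $\E^\sigma\stackrel{\pi}{\to}\E^\gamma\stackrel{\iota}{\to}\E^\tau$ with the following properties. The cone $\gamma$ contains $\sigma$, $\tau$ and a cone on which $f\neq0$. The factors $\pi$ and $\iota$ have lengths $|\gamma|-|\sigma|-2i$ and $|\gamma|-|\tau|-2i'$, where $g_i(\gamma/\sigma)\neq0$ and $g_{i'}(\gamma/\tau)\neq0$.
\end{lemma}

\proof Let $\gamma$ be minimal with $f_\gamma\neq0$. Then $f_\gamma$ takes values in the kernel of the restriction to $\partial\gamma$. Expanding in the bases from \ref{known}(ii), we write $f_\gamma$ as a combination of maps $\iota\pi$ through $A_\gamma$. The factors extend to $\Delta$, since pure sheaves are flabby and have free stalks. Subtracting these terms changes $f$ only on cones containing $\gamma$, and we repeat the process.
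\endproof

A factor between different cones has positive length. So the only morphisms of length at most zero are the scalar endomorphisms. There is no nonzero morphism at all unless $\sigma$ and $\tau$ lie in a common cone. We call a morphism {\it singular\/} if it vanishes on all simplicial cones. For such a morphism, all the cones $\gamma$ in the lemma are non-simplicial.

A nonzero morphism of length one is called an {\it arrow}. It joins a cone to a proper face, in either direction. If the cone is simplicial, the face is a facet and the arrow is unique up to a scalar. For vertices $v$ and edges $[v,w]$ we thus have arrows
$$\pi_v\colon\E\to\E^v,\quad\iota_v\colon\E^v\to\E,\quad\pi_{vw}\colon\E^v\to\E^{[v,w]},\quad\iota_{vw}\colon\E^{[v,w]}\to\E^v.$$
Let $x_v$ be the function on simplicial cones that is linear on each of them, equals $1$ at $v$ and vanishes at the other vertices. We normalize the four arrows so that, on simplicial cones containing $v$, respectively $[v,w]$, they multiply by $1$, $x_v$, $1$ and $x_w$. Each $\pi$ is a multiple of the adjoint of the corresponding $\iota$.

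For a pure sheaf $\F$, let $\F_{\succeq\tau}$ be the quotient obtained by replacing the stalks at cones not containing $\tau$ by zero. Its sections over a subfan $\Lambda$ are those of $\F$ over the subfan generated by the cones of $\Lambda$ that contain $\tau$. Hence it is pure, and its global sections lift to $\F$.

\begin{lemma}\label{indep}
Let $w$ be a vertex not in $\sigma$, and let $\iota_k\colon\E^{\gamma_k}\to\E^\sigma$ be linearly independent arrows with $w\in\gamma_k$. Then $\bigoplus_kH^{\gamma_k}\to H^\sigma$ is injective.
\end{lemma}

\proof The adjoints $\iota_k^*$ factor through $\E^\sigma_{\succeq w}$. The projections from $\E^\sigma$ to the indecomposable summands of this sheaf have positive length. So $\iota_k^*$ is a linear combination of those projections that are arrows to $\E^{\gamma_k}$. Since global sections lift, $H^\sigma\to\bigoplus_kH^{\gamma_k}$ is surjective.
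\endproof

\section{Resolutions of Face Rings}

Let $W$ be a set of vertices whose intersection with each cone is linearly independent. Let $\cR_W$ be the sheaf whose stalk at $\sigma$ is the ring of polynomial functions on the cone spanned by $W\cap\sigma$. Its global sections form the face ring $R_W$ of the complex of those subsets of $W$ that lie in a proper face of $P$.

The next statement is a combinatorial form of Artin's vanishing theorem. Complexes of pure sheaves of this kind are studied in \cite{BrL}. Symmetry plays no role up to Corollary \ref{generate}.

\begin{proposition}\label{resolution}
There is a finite complex $\cP_\bullet$ of pure sheaves whose sections over every subfan resolve those of $\cR_W$, with the following properties:
\begin{enumerate}
\item[(i)] If a summand $\E^\sigma$ of $\cP_i$ has its generator in degree $d$, then $2d\leq|\sigma|+i$.
\item[(ii)] $\cP_0=\E\oplus\cL$, and all summands of $\cL$ belong to non-simplicial cones.
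\item[(iii)] Up to scalars, the nonzero components of $\cP_1\to\E$ are the $\iota_p$ for all vertices $p\notin W$, together with certain arrows from non-simplicial cones.
\end{enumerate}
\end{proposition}

\proof Triangulate the faces of $P$ regularly, using height zero on $W$ and generic positive heights on the other vertices. Then each $W\cap\sigma$ is a simplex of the triangulation. For a simplex $G$, consider the ideals generated by $x_G=\prod_{v\in G}x_v$ in the face rings of the triangulated cones. They form a pure sheaf on $\Delta$, since stars in triangulated balls are Cohen--Macaulay.

Let $\cR_i$ be the sum of these sheaves over all $G$ with $i$ vertices, none of them in $W$. The inclusions, with the usual signs, make $\cR_\bullet$ a resolution of $\cR_W$ over every subfan. Indeed, a monomial with support $G'$ contributes the augmented chain complex of the simplex $G'\setminus W$. Whenever a component of the differential between indecomposable summands is an isomorphism, split off these two summands. Let $\cP_\bullet$ be the remaining direct summand of $\cR_\bullet$.

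Suppose that (i) fails, with $\sigma$ minimal. The reduced stalks of $\cP_\bullet$ at $\sigma$ compute $\Tor^{A_\sigma}((\cR_W)_\sigma,\RR)$. By minimality and \ref{known}(ii), proper faces of $\sigma$ contribute to the terms $i-1$, $i$, $i+1$ only in degrees at most $(|\sigma|+i)/2<d$. In degree $d$ these terms therefore come only from summands $\E^\sigma$, and the differentials between them vanish. So $\Tor_i$ is nonzero in degree $d$. But $(\cR_W)_\sigma$ is a quotient of $A_\sigma$ by linear forms. The Koszul complex gives $d=i\leq|\sigma|$, a contradiction.

Simplicial cones are not subdivided, which gives (ii). By (i), the components of $\cP_1\to\E$ have length at most one. Finally, $\cR_1$ has one summand $\E^p$ if $p\notin W$ and none otherwise. Exactness at the ray $p$ shows that this summand survives and maps nontrivially to $\E$.
\endproof

We call the arrows in (iii) the {\it $W$-arrows}. Let $\ol P_i$ and $\ol L$ be the reduced global sections of $\cP_i$ and $\cL$. By (i), $\ol P_i$ is a sum of Lefschetz modules centered in degrees at most $(n+i)/2$.

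\begin{lemma}\label{tops}
Let $m=n-2j\geq1$, and suppose that $\Tor_1^A(R_W,\RR)$ vanishes in degree $n-j+1$. Then every $\beta\in T_m$ with zero image in $\ol R_W$ is a sum of classes $\iota\beta_\iota$, with $W$-arrows $\iota\colon\E^\gamma\to\E$ and $\beta_\iota\in T^\gamma_{m-1}$.
\end{lemma}

\proof Write $\beta=db_1$ with $b_1\in\ol P_1$. Then $\ell b_1$ is a cycle, so $\ell b_1=db_2$. The degree of $b_2$ exceeds $(n+2)/2$, so $b_2=\ell b_2'$. Now $b_1-db_2'$ maps to $\beta$ and is killed by $\ell$.
\endproof

\begin{corollary}\label{generate}
\begin{enumerate}
\item[(i)] Over any subfan, every section of $\E$ of positive degree is a sum of images under arrows. Dually, a class in $H$ of degree less than $n$ that is killed by all arrows is zero.
\item[(ii)] For $\sigma\neq0$, every morphism $\E\to\E^\sigma$ is a sum of compositions $f\pi$, where $\pi$ is an arrow.
\item[(iii)] For $m\geq1$, the space $T^\sigma_m$ is spanned by the spaces $\iota T^\gamma_{m-1}$, where $\iota\colon\E^\gamma\to\E^\sigma$ is an arrow and $\gamma\succ\sigma$.
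\end{enumerate}
\end{corollary}

\proof Take $W=\emptyset$, so that $\cR_W$ is the constant sheaf $\RR$. Exactness gives (i). A morphism $\E^\sigma\to\E$ has zero composition with $\E\to\RR$. It lifts to $\cP_1$ cone by cone, because the kernel of $\cP_1\to\cP_0$ is flabby. Taking adjoints gives (ii). For (iii), apply Lemma \ref{tops} to the fan $\Delta/\sigma$.
\endproof

For simplicial polytopes, (iii) is the partition of unity for affine stresses (see \cite{NZ2}).

Let $Z\subset H$ be the common kernel of the adjoints of the $W$-arrows. For $a\in Z$ the form $\la a,\cdot\,\ra$, extended by zero on $\ol L$, descends to $\ol R_W$. In this way $Z$ is identified with the space of linear forms on $\ol R_W$ that vanish on the image of $\ol L$.

Now let $W=\{\pm w_1,\dots,\pm w_n\}$ span an inscribed cross-polytope $C$. In the face ring $R_C$ of its boundary put $y_i=x_{w_i}+x_{-w_i}$ and $\theta_i=x_{w_i}-x_{-w_i}$. The $\theta_i$ form a basis of $V^*$, and $\ell=\sum y_i$. The ring $R_C$ is free over $A$, with
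$$\ol R_C=B:=\RR[y_1,\dots,y_n]/(y_1^2,\dots,y_n^2)\,.$$
Call $S$ {\it outer\/} if all faces of type $S$ lie in the boundary of $P$. Then $\ol R_W$ is the quotient of $B$ by the monomials $y_S$ with $S$ not outer. We identify $B$ with its dual by means of the coefficient of $y_1\cdots y_n$. The dual of $\ol R_W$ becomes the ideal $B_W$ spanned by the $y_S$ with outer complement. So we obtain an embedding
$$\kappa\colon Z\to B_W$$
that preserves degrees and commutes with $\ell$.

\begin{lemma}\label{closure}
Let $z\in B_W$ have degree $k\leq n/2$.
\begin{enumerate}
\item[(i)] If $\ell^{n-2k}z\in\kappa Z$, then $z\in\kappa Z$.
\item[(ii)] If $z=\kappa a$, and all arrows to non-simplicial cones kill $a$, then $y_iz\in\kappa Z$.
\end{enumerate}
\end{lemma}

\proof Part (i) holds because $\ell^{n-2k}$ maps onto the part of $\ol L$ of degree $n-k$.

For (ii), let $\E^\sigma$ be a summand of $\cL$, and choose $w=\pm w_i$ outside $\sigma$. Modulo $\m$ we have $y_i=2x_w$. Multiplication by $x_w$ on $\cR_0$ induces an endomorphism of the summand $\cP_0$. Its component $f\colon\E^\sigma\to\E$ has length at most two and vanishes on $\sigma$. By Lemma \ref{factor}, $f$ is a sum of products of two arrows through non-simplicial cones. So $\la a,f(\cdot)\ra=0$, which means that the form $y_iz$ vanishes on this summand.
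\endproof

\section{Lower Bounds for the Generalized $h$-Vector}

The first proof uses the Lefschetz theorem in smaller dimension, in the manner of \cite{AY}.

\begin{theorem}\label{crossbound}
For every inscribed cross-polytope and $1\leq j\leq n/2$, we have $e_j\geq p_{n+1-j}-q_j$.
\end{theorem}

\proof Let $\Lambda$ be the subfan given by the common faces of $P$ and $C$. Restriction maps $H$ onto $\ol{\E(\Lambda)}$. This is a quotient of $B$, of dimension $\binom nj-q_j$ in degree $j$, and $\varphi$ acts trivially on it. The image of $\Pi_{n-2j}$ therefore has dimension at most $N_j+e_j$. So at least $\binom nj-q_j-N_j-e_j$ independent linear forms on the classes of degree $j$ factor through $\ol{\E(\Lambda)}$ and vanish on $\Pi_{n-2j}$.

Such a form equals $\la\ell^{n+1-2j}b,\cdot\,\ra$ for a unique $b\in H$ of degree $j-1$. The image of a $W$-arrow $\iota$ vanishes on $\Lambda$, so $\ell^{n+1-2j}\iota^*b=0$. As $\iota^*b$ has weight $-(n+1-2j)$, Hard Lefschetz gives $\iota^*b=0$. Thus $b\in Z$. Comparing with the dimension of $B_W$ in degree $j-1$, we get
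$$\binom nj-q_j-N_j-e_j\leq\binom n{j-1}-p_{n+1-j}\,.\quad\square$$

\begin{example}
Let $2\leq m\leq n$. Attach shallow pyramids symmetrically to two opposite facets of the $m$-dimensional cross-polytope. Let $P$ be the free sum of the result with a cross-polytope of dimension $n-m$. Then
$$h_P=(1+x)^n+2(x+\dots+x^{m-1})(1+x)^{n-m},$$
so $e_j=\binom{n-m}{j-1}-\binom{n-m}{j-m}$. For the obvious choice of $C$ we have $p_k=q_k=\binom{n-m}{k-m}$. Hence equality holds in Theorem \ref{crossbound} for all $j$.
\end{example}

The second bound refines the argument of Braden and MacPherson for (\ref{kalai}).

\begin{theorem}\label{facebound}
For every nonempty proper face $F$ we have $\sum_je_jx^j\geq(g_F-1)\,g_{P/F}$.
\end{theorem}

\proof Let $\sigma$ be the cone over $F$. The summands of $\E_{\succeq\sigma}$ belonging to $\sigma$ form $\ol E_\sigma\otimes\E^\sigma$. So $H/\ell H$ maps onto $(\ol E_\sigma)_{>0}\otimes(H^\sigma/\ell H^\sigma)$, which has Poincar\'e polynomial $(g_F-1)g_{P/F}$. It suffices to show that an even linear form $\omega$ factoring through this quotient is zero.

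By symmetry, $\omega$ kills every section that vanishes on the cones containing $-\sigma$. In particular it kills the image of every arrow $\iota\colon\E^\gamma\to\E$ with $\gamma\preceq\sigma$. Suppose that $\omega(f\otimes b)\neq0$, with $f$ of least possible degree. By \ref{generate}(i) we may assume $f=\iota f'$ for such an arrow and some $f'\in\ol{E^\gamma_\sigma}$. Lift the class $f'\otimes b$ from $\E^\gamma_{\succeq\sigma}$ to $s\in H^\gamma$. The endomorphisms of $\E^\sigma$ of degree at most zero are scalars. So the image of $\iota s$ is $f\otimes b$ plus terms whose first factor has smaller degree. Hence $\omega(\iota s)\neq0$, a contradiction.
\endproof

\section{Odd Operators}

Throughout this section we assume that $e_r=0$, where $r\geq1$ and
$$c:=n-2r\geq2\,.$$
So all classes of width $c$ in $H$ are even. By Theorem \ref{facebound} and (\ref{kalai}), every non-simplicial cone satisfies $\deg g_\gamma+\deg g_{P/\gamma}<r$. Define its {\it order\/} as $|\gamma|-2\deg g_\gamma$. Then the inequality reads:
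\begin{equation}\label{vanish}
\mbox{if $\gamma$ has order $k$, all widths in $H^\gamma$ are at least $c+2-k$.}
\end{equation}
Suppose that an arrow, or a factor as in Lemma \ref{factor}, has length $q$ and joins a non-simplicial cone $\gamma$ to a face $\sigma$, with $q+|\sigma|\leq2$. Then $\gamma$ has order $q+|\sigma|$, by (\ref{kalai}). In particular, \ref{generate}(iii) and (\ref{vanish}) give
\begin{equation}\label{span}
T_c=\sum_v\iota_vT^v_{c-1}\,,\qquad T^v_{c-1}=\sum_w\iota_{vw}T^{[v,w]}_{c-2}\,.
\end{equation}

We say that $\beta\in T^\sigma_m$ {\it comes from\/} a vertex $w\notin\sigma$ if $\beta=\sum\iota\beta_\iota$ with arrows $\iota\colon\E^\gamma\to\E^\sigma$, where $w\in\gamma$ and $\beta_\iota\in T^\gamma_{m-1}$.

\begin{lemma}\label{twosided}
\begin{enumerate}
\item[(i)] Let $m\geq2$ and $\Pi^\sigma_{m-2}=0$. If $\beta\in T^\sigma_m$ comes from both $w$ and $-w$, then $\beta=0$.
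\item[(ii)] If $\beta\in T_{c+2}$ is odd and comes from a vertex, then $\beta=0$.
\end{enumerate}
\end{lemma}

\proof Let $\beta\in T^\sigma_m$ come from $w$. Write $\beta_\iota=\ell^{m-1}a_\iota$ with $a_\iota$ primitive. Then $\sum\iota a_\iota=\ell b+a$, where $b\in\Pi^\sigma_m$, $a\in\Pi^\sigma_{m-2}$ and $\ell^mb=\beta$. A class coming from $-w$ gives $\ell b'+a'$ in the same way. There are no morphisms between cones containing $w$ and cones containing $-w$. Hence
$$0=\la\ell b+a,\ell^{m-2}(\ell b'+a')\ra=\la b,\ell^mb'\ra+\la a,\ell^{m-2}a'\ra\,.$$
The two forms on the right are definite, of opposite signs. In (i) we have $b'=b$ and $a=0$. In (ii) we apply $\varphi$, which gives $b'=-b$ and $a'=a$. In both cases $b=0$.
\endproof

Consider the following condition:
\begin{quote}
$(*)$\quad For every vertex $v$, every arrow $\E^v\to\E^\gamma$ with $\gamma$ non-simplicial kills $T^v_{c-1}$.
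\end{quote}
By (\ref{vanish}), such an arrow then kills all classes of width at most $c-1$.

\begin{lemma}\label{star}
If $e_{r+1}=0$, then $(*)$ holds.
\end{lemma}

\proof Let $\alpha\in T^{[v,w]}_{c-2}$. The morphism $\iota_w\iota_{wv}-\iota_v\iota_{vw}$ is singular of length two. It is a sum of products of arrows through cones of order one, so it kills $\alpha$ by (\ref{vanish}). The class $\iota_w\iota_{wv}\alpha=\iota_v\iota_{vw}\alpha\in T_c$ is even. It therefore lies in the image of $\iota_{-v}$ and is killed by $\pi_v$.

Write $\iota_{wv}\alpha=\ell s$, with $s\in H^w$ homogeneous of width $c-1$. The class $\iota_ws$ has components of widths $c$ and $c-2$ only, so it is even. Thus
$$\beta:=\pi_v\iota_ws=\pi_v\iota_{-w}\varphi s\ \in\ T^v_{c-1}\,.$$
We have $\pi_v\iota_w=\iota_{vw}\pi_{wv}+\sum\iota\pi$, where the $\iota$ are independent arrows from cones $\gamma\ni w$ of order two. As $\ell\beta=0$, Lemma \ref{indep} gives $\pi s\in T^\gamma_{c-2}=0$ and $\alpha':=\pi_{wv}s\in T^{[v,w]}_{c-2}$. So $\beta=\iota_{vw}\alpha'$. In the same way $\beta\in\iota_{v,-w}T^{[v,-w]}_{c-2}$, where this space is zero if $[v,-w]$ is not an edge.

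We claim that $\alpha\mapsto\alpha'$ is bijective. Let $\alpha=\ell^{c-2}a\neq0$ with $a$ primitive, and write $\iota_{wv}a=\ell b+b'$ with $b$ and $b'$ primitive. Then $s=\ell^{c-2}b$, and $b\neq0$ since $\iota_{wv}$ is injective. Now $\la\alpha',a\ra$ is a nonzero multiple of $\la b,\ell^{c-1}b\ra\neq0$, which proves the claim.

By (\ref{span}), the classes $\beta$ span $T^v_{c-1}$. Let $\pi\colon\E^v\to\E^\gamma$ be as in $(*)$. If $\gamma$ contains $w$ or $-w$, one of the two expressions for $\beta$ gives $\pi\beta=0$. Otherwise Lemma \ref{factor} shows that $\pi\beta\in T^\gamma_c$ comes from both $w$ and $-w$. It then vanishes by (\ref{vanish}) and \ref{twosided}(i).
\endproof

For a vertex $p$ we define the odd operator
$$u=\iota_p\pi_p-\iota_{-p}\pi_{-p}\colon\ \E\to\E\,.$$
On simplicial cones it multiplies by $f=x_p-x_{-p}$. For a vertex $v$, choose $\theta\in V^*$ with $\theta(v)=f(v)$, and put
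$$u_v=\theta+\sum_w(f(w)-\theta(w))\,\iota_{vw}\pi_{vw}\colon\ \E^v\to\E^v\,.$$
This also multiplies by $f$ on simplicial cones. So $\pi_vu-u_v\pi_v$ and $u\iota_v-\iota_vu_v$ are singular of length three. By Lemma \ref{factor},
\begin{equation}\label{up}
\pi_vu=u_v\pi_v+\sum\iota\pi\,,
\end{equation}
where each $\pi\colon\E\to\E^\gamma$ has length $k\in\{1,2\}$ and $\gamma$ has order $k$. If $(*)$ holds and $b\in H^v$ has width $c-1$, then likewise
\begin{equation}\label{down}
u\iota_vb=\iota_vu_vb+\sum\iota\pi b\,,
\end{equation}
where now the $\iota$ are arrows from non-simplicial cones containing $v$. In this case $u\iota_vb=0$ implies $u_vb=0$, by Lemma \ref{indep}.

\begin{lemma}\label{propagate}
Suppose that $(*)$ holds, and let $\gamma$ be non-simplicial.
\begin{enumerate}
\item[(i)] Arrows $\E\to\E^\gamma$ kill the classes of width at most $c$. Morphisms $\E\to\E^\gamma$ of length two kill the classes of width $c-2$.
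\item[(ii)] $e_j=0$ for all $j\geq r$.
\item[(iii)] The operator $u$ kills the classes of widths $c$ and $c-2$, and $u_v$ kills those of width $c-1$.
\end{enumerate}
\end{lemma}

\proof (i) By (\ref{vanish}) and (\ref{span}), for an arrow $\pi$ it suffices to treat $\beta=\iota_v\alpha=\iota_{-v}\varphi\alpha$ with $\alpha\in T^v_{c-1}$. If $\gamma$ contains $v$ or $-v$, then $\pi\beta=0$. Otherwise $\pi\beta\in T^\gamma_{c+1}$ comes from both, and \ref{twosided}(i) applies. The second claim follows from \ref{generate}(ii), the first claim and $(*)$.

(ii) For $\alpha\in T^v_{c-1}$, the class $u\iota_v\alpha\in T_{c+2}$ is odd, and it comes from $v$ by (\ref{down}). So it vanishes by \ref{twosided}(ii). Hence $uT_c=0$ and $u_vT^v_{c-1}=0$.

Let $\omega\in T_{c-2}$. By (\ref{up}) and (i), all arrows kill $u\omega\in T_c$. Its degree is $n-r<n$, so $u\omega=0$ by \ref{generate}(i). Suppose now that $\omega$ is odd. Since $\iota_p\pi_p\omega\in T_c$ is even, we have $0=u\omega=2\iota_p\pi_p\omega$. So $\pi_p\omega=0$ for every $p$. Thus all arrows kill $\omega$, and $\omega=0$. This proves $e_{r+1}=0$.

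By (\ref{vanish}), condition $(*)$ also holds with $r+1$ in place of $r$. So we can continue by induction.

(iii) The images under $u$ are odd. By (ii) they can only have components of width $c+2$, and these vanish because $uT_c=0$. The claim on $u_v$ follows from (\ref{down}).
\endproof

Since $u$ vanishes on these classes, we look at its effect modulo $\m^2$. For $s\in\m E^\sigma$ and $\xi\in V$, let $s(\xi)\in H^\sigma$ be the value at $\xi$ of the class of $s$ in $\m E^\sigma/\m^2E^\sigma=V^*\otimes H^\sigma$. This operation commutes with all morphisms.

\begin{lemma}\label{lift}
Let $e_k=0$ and $m=n-2k$. Every $a\in\Pi_m$ has a homogeneous lift $\tilde a\in E$ with $\ell^{m+1}\tilde a\in\m^2E$, and it is unique modulo $\m^2E$. If an arrow $\pi\colon\E\to\E^\sigma$ kills $a$, then $\pi\tilde a\in\m^2E^\sigma$.
\end{lemma}

\proof Choose an even lift $s$. The classes $(\ell^{m+1}s)(\xi)$ are odd of weight $m$. As $e_k=0$, they lie in the image of $\ell^{m+1}$, which is injective in degree $k-1$. So $s$ has a unique correction modulo $\m^2E$. Finally, $(\pi\tilde a)(\xi)$ has weight $-(m+1)$ and is killed by $\ell^{m+1}$, so it is zero.
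\endproof

\begin{proposition}\label{core}
Suppose that $(*)$ holds. Then there is a symmetric set $W$ of vertices, linearly independent up to sign, with $Z\cap\Pi_{c-2}\neq0$. Moreover, $g_r(P/v)\neq0$ for $v\in W$.
\end{proposition}

\proof For every vertex $p$ and $\xi\in V$ put
$$D_{p,\xi}\,a=(u\tilde a)(\xi)\qquad(a\in\Pi_{c-2})\,.$$
This is defined by Lemmas \ref{propagate} and \ref{lift}. The result has the same degree as $a$ and is killed by $\ell^{c-1}$. So $D_{p,\xi}$ is an endomorphism of $\Pi_{c-2}$.

Each $\pi$ in (\ref{up}) kills $a$. The class $(\pi\tilde a)(\xi)$ has weight $-(c-k)$ and is killed by $\ell^{c-1}$, so it vanishes by (\ref{vanish}). Hence
$$\pi_vD_{p,\xi}\,a=(u_v\pi_v\tilde a)(\xi)\,.$$
By Lemma \ref{lift}, every $D_{p,\xi}$ therefore preserves the kernel of $\pi_v$.

Next take $\xi=v$. Modulo the linear forms vanishing at $v$, the module $E^v$ becomes $\RR[t]\otimes H^v$ with $t(v)=1$, by \ref{known}(i). The arrows $\iota_{vw}$ and $\pi_{vw}$ are pulled back from $\Delta/v$. So $\ell$ and $u_v$ act as $t+\ell$ and $f(v)t+u_v$, where the second summands act on $H^v$. Write the image of $\pi_v\tilde a$ as $b_0+tb_1+\cdots$, so that $b_0=\pi_va$. The choice of $\tilde a$ gives
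$$\ell^{c-1}b_0=0\,,\qquad\ell^{c-1}b_1+(c-1)\ell^{c-2}b_0=0\,.$$
Thus $\ell^cb_1=0$, that is, $b_1\in\Pi^v_{c-1}$. By \ref{propagate}(iii) we have $u_vb_1=0$, and therefore
$$\pi_vD_{p,v}\,a=f(v)\,\pi_va\,.$$

The space $\Pi_{c-2}$ has dimension $N_{r+1}>0$. Let $U$ be a minimal nonzero subspace that is stable under all $D_{p,\xi}$, and put $W=\{v\,;\ \pi_vU\neq0\}$. This set is symmetric, since $U$ is even. For $v\in W$, the map $\pi_v$ is injective on $U$ by minimality. So $D_{p,v}$ acts on $U$ as the scalar $x_p(v)-x_{-p}(v)$. For $p\in W$, the linear form $\xi\mapsto\mathrm{tr}(D_{p,\xi}|_U)$ is thus nonzero at $p$ and vanishes on $W\setminus\{\pm p\}$. This proves the independence.

By \ref{propagate}(i) we have $U\subset Z$. Finally, for $v\in W$ some width at most $c-1$ occurs in $H^v$, so $g_r(P/v)\neq0$ by (\ref{kalai}).
\endproof

\section{The Case of Equality}

We recall some standard facts about $B$. Let $\partial_i$ be the derivative with respect to $y_i$, applied to squarefree polynomials, and let $\partial=\sum\partial_i$. The operators $\ell$ and $\partial$ generate an action of $\mathfrak{sl}_2$. The primitive elements are those killed by $\partial$. In degree $k\leq n/2$ they form an irreducible representation of the symmetric group, of dimension $N_k$. In each degree, the projection $\pr$ onto the primitive part along $\ell B$ is a linear combination of the operators $\ell^j\partial^j$. Induction on $M$ gives
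\begin{equation}\label{commute}
\partial_i\ell^M=\ell^M\partial_i+M\ell^{M-1}(1-2y_i\partial_i)-M(M-1)\ell^{M-2}y_i\,.
\end{equation}

\begin{theorem}\label{main}
For $1\leq r\leq n/2-1$, conditions {\rm(a)}, {\rm(b)} and {\rm(c)} of Theorem~B are equivalent. The vertices of $C$ are precisely the vertices $v$ of $P$ with $g_r(P/v)\neq0$.
\end{theorem}

\proof Put $c=n-2r$. Clearly (b) implies (a).

Assume (c), and let $W$ be the vertex set of $C$. For the source $\E^\gamma$ of a $W$-arrow, all widths in $H^\gamma$ are at least $c+1$. For $j>r$ this gives $\Pi_{n-2j}\subset Z$, and the embedding $\kappa$ shows $g_j(P)\leq N_j$. The rings $R_W$ and $R_C$ agree in degrees at most $n-r+1$. So Lemma \ref{tops} applies with $m=c$, and $T_c$ embeds into the kernel of $\ell$ on $B$ in degree $n-r$. Hence $g_r(P)\leq N_r$, and (b) follows.

Now assume (a). By Lemma \ref{star}, condition $(*)$ holds. Take $W$ as in Proposition \ref{core}. We prove (c) in three steps. In the first two, let $k\in\{r,r+1\}$ and $m=n-2k$.

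\smallskip
{\it Step 1: $W$ spans $V$, and $\partial_i\kappa a\in B_W$ for $a\in Z\cap\Pi_m$.}
By Lemma \ref{lift}, the form $\la\tilde a,\cdot\,\ra$, extended by zero on $\cL$, induces an $A$-linear map $\lambda\colon R_W\to A/\m^2$. If a nonzero linear form vanished on $W$, it would annihilate $R_W$. Then $\lambda$ would vanish modulo $\m$, forcing $a=0$. As $Z\cap\Pi_{c-2}\neq0$, the set $W$ spans an inscribed cross-polytope $C$.

Let $S$ have $n-k+1$ elements and not be outer. There are signs $\varepsilon_i$ such that both $\prod_{i\in S}(y_i+\varepsilon_i\theta_i)$ and $\prod_{i\in S}(y_i-\varepsilon_i\theta_i)$ vanish in $R_W$. Applying $\lambda$ to their difference gives $\sum_{i\in S}\varepsilon_i\theta_i\,\lambda(y_{S\setminus i})=0$. So the real numbers $\lambda(y_{S\setminus i})$ vanish. This says that $\partial_i\kappa a$ has no term whose index set is the complement of $S$.

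\smallskip
{\it Step 2: $X_k:=\kappa(Z\cap\Pi_m)$ is the whole primitive part of $B$ in degree $k$.}
Let $z\in X_k$. By \ref{propagate}(i) and \ref{closure}(ii), we have $y_iz\in\kappa Z$. Since $\ell^{m+1}z=0$, the cases $M=m+1$ and $M=m+2$ of (\ref{commute}) combine to
$$\ell^{m+2}\partial_iz=-(m+1)(m+2)\,\ell^my_iz\,.$$
Step 1 and \ref{closure}(i) now give $\partial_iz\in\kappa Z$. The case $M=m+1$ then shows $\ell^my_i\partial_iz\in\kappa Z$, and hence $y_i\partial_iz\in\kappa Z$. The span of $z$, $\partial_iz$, $y_i\partial_iz$ and $y_iz$ is stable under $\partial$. Therefore
$$\partial_iz\,,\quad\pr(y_i\partial_iz)\,,\quad\pr(y_iz)\quad\mbox{lie in }\kappa Z\,.$$
The transposition $(i\,j)$ sends $z\in X_{r+1}$ to
$$z-(y_i-y_j)(\partial_i-\partial_j)z+2\,y_j\,y_i\partial_i\,\partial_jz\,.$$
Apply $\pr$, and note that $\pr(y_jz')=\pr(y_j\pr z')$ for all $z'$. This shows that $X_{r+1}$ is stable under the symmetric group. It is nonzero, so it is the whole primitive part. The same holds for $X_r$, which contains all the spaces $\partial_iX_{r+1}$.

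\smallskip
{\it Step 3: Conclusion.}
Every monomial of degree $r-1$ occurs in some element of some $\partial_iX_r$, and $\partial_iX_r\subset B_W$. So all sets with $n-r+1$ elements are outer. This is the first half of (c).

Since $\dim\Pi_c=N_r$, Step 2 gives $\Pi_c\subset Z$. For $p\notin W$, the space $\iota_pT^p_{c-1}\subset T_c$ is thus orthogonal to $\Pi_c$, and so it is zero. As $\iota_p$ is injective, $g_r(P/p)=0$. Now let $F$ be a nonempty proper face of $P$ that is not a face of $C$. If $F$ is a simplex, it has a vertex $p\notin W$, and $\deg g_{P/F}<r$ by (\ref{kalai}). Otherwise Theorem \ref{facebound} applies. This proves (c).

We have also shown that $W=\{v\,;\ g_r(P/v)\neq0\}$. Any cross-polytope as in (c) has these $2n$ points among its vertices, so it equals $C$.
\endproof

\begin{corollary}\label{single}
Let $e_r=0$ with $1\leq r\leq n/2-1$. Suppose that $e_j=0$ for some $1\leq j<r$, or that all faces of $P$ of dimension at most $2r-1$ are simple. Then {\rm(b)} and {\rm(c)} hold.
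\end{corollary}

\proof By \ref{propagate}(ii) it suffices to check $(*)$. An arrow violating $(*)$ has $T^\gamma_c\neq0$. In the first case this contradicts (\ref{vanish}), applied to $j$. In the second case it forces $|\gamma|\leq2r$. But by Lemma \ref{factor} the quotient $\gamma/v$ is not simplicial, so the face belonging to $\gamma$ is not simple.
\endproof

\begin{example}
Let $n\geq5$ and $r=\lfloor n/2\rfloor$. Condition (c) would give a section of $P$ with $2^{n-r+1}$ facets. We exhibit polytopes with $e_r=0$ that have fewer facets. We use Stanley's identity $\sum_F(-1)^{\dim F}g_{F^*}\,g_{P/F}=0$, where $F$ runs through all faces including $\emptyset$ and $P$, and $F^*$ is the dual polytope (see \cite{St2}).

For $n=2r$, its coefficient of $x^r$ gives $g_r(P)=g_r(P^*)$. So the cube has $e_r=0$. It has only $4r<2^{r+1}$ facets.

For $n=2r+1$, the same coefficient gives
$$g_r(P)+g_r(P^*)=\sum_a\ \sum_{\dim F=2a}g_a(F^*)\,g_{r-a}(P/F)\,.$$
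Let $\Delta_{k,N}$ be the hypersimplex spanned by the $0/1$-vectors in $\RR^N$ with $k\leq N/2$ ones. By a formula of Joji\'c, $g_j(\Delta_{k,N}^*)$ equals $\binom Nj$ for $j<k$ and vanishes otherwise (see \cite[Theorem 2.2]{WY}). Let $P$ be the centered copy of $\Delta_{r+1,2r+2}$. Its faces are again hypersimplices, so only the vertices contribute to the sum. Each vertex figure is a product of two $r$-simplices and has $g_r=1$. Thus
$$g_r(P)=\binom{2r+2}{r+1}-\binom{2r+2}r=N_r\,,$$
while $P$ has only $4r+4<2^{r+2}$ facets.
\end{example}

\end{document}
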